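\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Zh}{\mathbb{Z}[\tfrac12]}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mi}{\mathsf{M}}

\title{The cubical generalized lower bound inequalities\\ fail for rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Cubical Generalized Lower Bound Conjecture does not extend from spheres to manifolds with the rational homology of a sphere, although its simplicial counterpart does. In every odd dimension at least five we construct such a manifold with a cubulation whose cubical $h$-vector is not unimodal. The first example is a cubulation of $\RP^5$ with $g^c_3=-22$.
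\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a closed connected PL manifold of dimension $d-1\ge 2$. For a field $\Bbbk$ and $1\le j\le d/2$, set
$$
b_j(M;\Bbbk):=\sum_{i=0}^{j-1}(-1)^{j-1-i}\dim \widetilde H_i(M;\Bbbk).
$$

If $M$ is a sphere, then the $g$-numbers of every triangulation $\Delta$ of $M$ satisfy the generalized lower bound inequalities of McMullen and Walkup \cite{mw}:
\begin{equation}\label{simp}
g_j(\Delta)\ge 0 .
\end{equation}
This is a consequence of the Lefschetz theorems for face rings \cite{st,adi,pp}. For arbitrary $M$, the Lefschetz theorem in characteristic two \cite{pp,app}, applied to the vertex links, gives
\begin{equation}\label{simpman}
g_j(\Delta)\ge \binom{d+1}{j}\, b_j(M;\mathbb F_2)
\end{equation}
(cf.\ \cite{ns} and \cite{mn}, Theorem 5.4). When $M$ has the rational homology of a sphere, $b_j(M;\mathbb F_2)$ is the dimension of $\widetilde H_{j-1}(M;\mathbb Z)\otimes\mathbb F_2$, hence nonnegative. Thus (\ref{simp}) holds for all such manifolds.

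\medskip
For a decomposition $K$ of $M$ into cubes, Adin \cite{adin} introduced numbers $h^c_j(K)$ and $g^c_j(K)=h^c_j(K)-h^c_{j-1}(K)$. He asked whether
\begin{equation}\label{cub}
g^c_j(K)\ge 0,\qquad 1\le j\le d/2,
\end{equation}
when $K$ is the boundary of a cubical polytope. The {\em Cubical Generalized Lower Bound Conjecture} of Babson, Billera and Chan \cite{bbc} predicts (\ref{cub}) for all cubical spheres. By \cite{bbc} and \cite{akn}, these inequalities would describe the closed cone spanned by the $g^c$-vectors. The counterpart of (\ref{simpman}) is
\begin{equation}\label{cubman}
g^c_j(K)\ge 2^d\, b_j(M;\Bbbk).
\end{equation}
The constant $2^d$ is the one for which boundaries of thickened low-dimensional manifolds give equality (cf.\ \ref{whyconstant}).

Three cases of (\ref{cub}) are known for all spheres. Klee \cite{kl} proved the case $j=1$ for pseudomanifolds. The case $j=2$, conjectured by Jockusch \cite{jo} for polytopes, has just been proved in \cite{lbt} for all closed connected homology manifolds. The case $d=2j+1$ reduces to (\ref{simp}) for the vertex links as soon as $\chi(M)=2$; see \cite{kl} for $d=5$ and \cite{lbt} for $d=7$. None of these results distinguishes a sphere from a rational homology sphere.

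This leaves the question whether (\ref{cub}) holds for rational homology spheres and whether (\ref{cubman}) holds for manifolds. Rational homology spheres are the widest class of sphere-like spaces for which the simplicial $g$-conjecture has been considered \cite{sw}, and they are the natural setting for a Lefschetz theorem with rational coefficients. The first undecided case of (\ref{cub}) is $d=6$, $j=3$.

\medskip
In this paper we show that the answer is no. The {\em Projective Space Theorem} \ref{proj} gives a cubulation of $\RP^{2m-1}$ whose middle $g^c$-number is negative for odd $m$. The {\em Non-unimodality Theorem} \ref{nonuni} gives rational homology spheres violating (\ref{cub}), by an arbitrarily large amount, in every odd dimension at least five. As a consequence, we determine the dimensions in which the last of the inequalities (\ref{cub}) holds for these manifolds (cf.\ \ref{last}), and we show that (\ref{cubman}) is false over every field (cf.\ \ref{manifolds}).

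\smallskip
The source of the failure is a constant term. The number $g^c_j$ is a linear function of the face numbers plus $(-1)^j2^d$. Dividing a sphere by a free involution halves the linear part and leaves the constant alone. For odd $j$ the quotient therefore has $g^c_j<0$, provided that the sphere has $g^c_j<2^d$.

The difficulty is that the quotient must be a cubical complex, so two of its faces may meet only in a common face. This calls for a fine cubulation of the sphere, and fine cubulations tend to have large $g^c_j$. The {\em Separation Theorem} \ref{sep} shows that the faces of dimension greater than $d-j$ can be dealt with at no cost in $g^c_j$. For $d=2j$, the zonotope with $d+1$ zones is just fine enough to take care of the remaining faces, and its $g^c_j$ is only $\binom{d}{j}$. The {\em Splicing Formula} \ref{splice} then carries a negative middle $g^c$-number from one odd dimension to the next.

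\bigskip
Here is how the methods relate to earlier work. Our local operation, the insertion of a layer of cubes along the boundary of a subcomplex, is the fissuring of \cite{bbc}. It generalizes the capping of \cite{jo} and is called pillowing in mesh generation \cite{mt}. That subdivisions near faces of small codimension do not change the middle $g$-numbers is an idea from the theory of stacked triangulations \cite{mw,mn}, which Adiprasito and Benedetti \cite{ab} have used to construct manifolds with $g_3=0$. Lemma \ref{quot} is the cubical form of a criterion commonly used to triangulate projective spaces (cf.\ \cite{aak}). The surfaces and balls of \ref{surfaces} come from the mirroring construction of \cite{bbc}.

\smallskip
We do not settle the conjecture for spheres or for polytopes. The manifolds in our examples have $2$-torsion in homology, and they violate (\ref{cub}) in the middle degree. The examples show that a proof for spheres must use more than the manifold structure and the homology with coefficients in $\Zh$.

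\section{Statements}

\subsection{The main results}\label{mainres}

The set-up is as follows.
\begin{itemize}
\item A {\em cubical complex} is a finite regular cell complex in which every closed cell, with its faces, is isomorphic to a cube, and in which any two closed cells that meet do so in a single common face.
\item A {\em cubical manifold} is a cubical complex whose underlying polyhedron is a PL manifold.
\end{itemize}
If $K$ has dimension $d-1$ and has $f_i$ faces of dimension $i$, put $f_K(y):=\sum_{i\ge0} f_iy^i$. Following \cite{adin}, the short and the long cubical $h$-numbers are defined by
$$
\sum_{i=0}^{d-1}h^{sc}_i\,t^i=(1-t)^{d-1}f_K\Big(\frac{2t}{1-t}\Big),\qquad
h^c_0=2^{d-1},\qquad h^c_i+h^c_{i+1}=h^{sc}_i \quad (0\le i\le d-1).
$$
We set $g^c_j:=h^c_j-h^c_{j-1}$ for $1\le j\le d$.

\begin{tm}\label{proj}
({\bf The Projective Space Theorem})
For every $m\ge2$ there is a cubical complex $Q_m$, PL homeomorphic to $\RP^{2m-1}$, such that
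$$
g^c_m(Q_m)=\frac12\binom{2m}{m}+(-1)^m\,2^{2m-1}.
$$
In particular, $g^c_m(Q_m)<0$ if $m$ is odd.
\end{tm}

\begin{tm}\label{nonuni}
({\bf The Non-unimodality Theorem})
For every $m\ge3$ and every $N\ge 0$ there is a closed cubical manifold $K$ of dimension $2m-1$ such that
$$
H_*(K;\Zh)\simeq H_*(S^{2m-1};\Zh)\qquad\text{and}\qquad g^c_m(K)<-N .
$$
\end{tm}

\begin{cor}\label{last}
({\bf The last inequality})
Let $d\ge3$. The inequality $g^c_{\lfloor d/2\rfloor}\ge0$ holds for all closed cubical $(d-1)$-manifolds with the rational homology of a sphere if and only if $d$ is odd or $d=4$.
\end{cor}

\begin{proof}
Theorem \ref{nonuni} excludes the even $d\ge6$. The case $d=4$ is in \cite{lbt}.

Let $d=2m+1$. Then $K$ is Eulerian, so $h^c_i=h^c_{d-i}$ by \cite{adin}, and $g^c_{m+1}=0$. Since an $i$-face has $2^i$ vertices, $h^{sc}_i$ is the sum of the numbers $h_i$ of the vertex links. These links are spheres, so (\ref{simp}) gives
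$$
g^c_m=g^c_m+g^c_{m+1}=h^{sc}_m-h^{sc}_{m-1}=\sum_v g_m(\operatorname{lk}v)\ge0 .
$$
\end{proof}

\begin{cor}\label{manifolds}
({\bf The inequality for manifolds})
For every even $d\ge6$ and every field $\Bbbk$, the inequality (\ref{cubman}) with $j=d/2$ fails for some closed orientable cubical manifold. If $\Bbbk$ has characteristic two, it also fails for $d=4$.
\end{cor}

\begin{proof}
By universal coefficients, $b_j\ge0$ over every field for a rational homology sphere. The first assertion thus follows from \ref{nonuni}. For the second, $g^c_2(Q_2)=11$, while $2^4\,b_2(\RP^3;\mathbb F_2)=16$.
\end{proof}

\subsection{Separation and splicing}

The results above are deduced from two general constructions.

\begin{defi}\label{defsep}
Let $\iota$ be an automorphism of a cubical complex $K$ with $\iota^2=\mathrm{id}$. We call $\iota$ {\em $e$-separated} if

(a) $C\cap\iota C=\emptyset$ for every face $C$, and

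(b) $C\cap D=\emptyset$ whenever $C$ and $D$ are faces of dimension at most $e$ and some vertex $x$ satisfies $x\in C$ and $\iota x\in D$.

\noindent
We call $\iota$ {\em separated} if it is $e$-separated for $e=\dim K$.
\end{defi}

The quotient by a separated involution is again a cubical complex (cf.\ \ref{quot}).

\begin{tm}\label{sep}
({\bf The Separation Theorem})
Let $K$ be a cubical complex of dimension $d-1$, let $2\le j\le d/2$, and let $\iota$ be a $(d-j)$-separated involution of $K$. Then there is a cubical complex $K'$ with a separated involution, equivariantly PL homeomorphic to $K$, such that $g^c_j(K')=g^c_j(K)$.
\end{tm}

Write $I=[0,1]$. Let $Q$ be a closed cubical $n$-manifold. Remove the interior of a facet of $Q$ and attach a collar $\partial I^n\times I$ along one of its ends. Denote the result by $Q^\circ$. Its boundary is a copy of $\partial I^n$.

Let $\Sigma$ be a closed cubical $e$-manifold, and let $X$ be a closed cubical $(n+e)$-manifold containing $\Sigma\times I^n$ as a subcomplex. The {\em splice} $X[\Sigma,Q]$ is obtained from $X$ by replacing $\Sigma\times I^n$ with $\Sigma\times Q^\circ$. If $\Sigma$ is a point, the splice is a connected sum of $X$ and $Q$.

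\begin{tm}\label{splice}
({\bf The Splicing Formula})
The splice is a closed cubical manifold, and for $e+2\le j\le n$,
$$
g^c_j\big(X[\Sigma,Q]\big)=g^c_j(X)+\sum_{i=0}^{e}h^{sc}_i(\Sigma)\,g^c_{j-i}(Q).
$$
If $Q$ has the $\Zh$-homology of a sphere, then $X[\Sigma,Q]$ has the $\Zh$-homology of $X$.
\end{tm}

\subsection{Example: Dimension five}

For $d=6$, formula (\ref{linear}) below reads
$$
g^c_3=\lambda-64,\qquad \lambda:=22f_0-12f_1+4f_2 .
$$
We start from the boundary $Z$ of a six-dimensional zonotope with seven zones in general position. We insert a layer of cubes around each of its $42$ facets, and then around the star of each of its $210$ ridges. This gives a sphere $Z'$, and $Q_3$ is its quotient by the antipodal map. The face numbers, computed from (\ref{fZ}) and (\ref{increment}), are as follows.
$$
\begin{array}{|l||r|r|r|r|r|r||r|}\hline
 & f_0&f_1&f_2&f_3&f_4&f_5&\lambda\\ \hline\hline
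Z&126&434&630&490&210&42&84\\ \hline
\text{added for a facet}&32&112&160&120&50&10&0\\ \hline
\text{added for a ridge}&48&176&264&208&90&18&0\\ \hline
Z'&11550&42098&62790&49210&21210&4242&84\\ \hline
Q_3&5775&21049&31395&24605&10605&2121&42\\ \hline
\end{array}
$$
Hence $g^c_3(Q_3)=-22$ and
$$
h^c(Q_3)=(32,\ 5743,\ 7480,\ 7458,\ 7480,\ 5743,\ 32).
$$

\subsection{The structure of the proof}

\begin{itemize}
\item {\bf Step 1.} In \ref{numbers} we write $g^c_j$ as a linear functional of $f_K$ plus a constant. Every later count is the evaluation of one coefficient of a power series.
\item {\bf Step 2.} We prove the Separation Theorem in \ref{pfsep}. We add one coordinate $z_F$ for each large face $F$. On a cube lying over a large face, some $z_F$ is identically $1$. No cube allows both $z_F$ and $z_{\iota F}$ to be nonzero.
\item {\bf Step 3.} In \ref{pfproj} we apply this to a zonotope and pass to the quotient. This proves Theorem \ref{proj}.
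\item {\bf Step 4.} In \ref{pfnonuni} we splice along a surface whose vertices have large degree $q$. The term $i=1$ then dominates the Splicing Formula, and Theorem \ref{nonuni} follows by induction on $m$.
\end{itemize}

\section{Notation and preliminary results}

\subsection{Cubical complexes}

We identify each face with a standard cube. The attaching maps are then isometries, and they determine the PL structure. Subcomplexes and products of cubical complexes are cubical complexes, and $f_{K\times L}=f_Kf_L$. We use the elementary facts on cones and collars found in \cite{rs}, Chapter 2.

\begin{lm}\label{quot}
A separated involution $\iota$ of a cubical complex $K$ acts freely. The images of the faces of $K$ make the quotient space into a cubical complex $K/\iota$, and $f_{K/\iota}=\frac12f_K$.
\end{lm}

\begin{proof}
By \ref{defsep}.a, the action is free and the quotient map $p$ is injective on every face. The quotient is therefore a regular cell complex with one cube for each pair $\{C,\iota C\}$.

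For faces $C$ and $D$ we have
$$
p(C)\cap p(D)=p(C\cap D)\cup p(C\cap\iota D).
$$
If $C\cap\iota D$ is nonempty, it contains a vertex $x$. Then $x\in C$ and $\iota x\in D$, so $C\cap D=\emptyset$ by \ref{defsep}.b. Thus at most one of the two terms is nonempty, and a nonempty term is a single face.
\end{proof}

\subsection{The numbers $g^c_j$}\label{numbers}

For a polynomial $p(y)$, define numbers $\lambda^d_j(p)$ by
$$
\sum_{j\ge1}\lambda^d_j(p)\,t^{j-1}=\frac{(1-t)^d}{1+t}\;p\Big(\frac{2t}{1-t}\Big).
$$
They are linear in $p$. Under the substitution $y=2t/(1-t)$ we have
\begin{equation}\label{subst}
1+y=\frac{1+t}{1-t},\qquad 2+y=\frac{2}{1-t}.
\end{equation}
Note also that
\begin{equation}\label{high}
\lambda^d_j(p)=0\quad\text{if $y^j$ divides $p$.}
\end{equation}

\begin{lm}
If $\dim K=d-1$ and $1\le j\le d$, then
\begin{equation}\label{linear}
g^c_j(K)=\lambda^d_j(f_K)+(-1)^j2^d .
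\end{equation}
\end{lm}

\begin{proof}
For $j=1$, both sides equal $f_0-2^d$. For $1\le j\le d-1$, both $g^c_{j}+g^c_{j+1}$ and $\lambda^d_j(f_K)+\lambda^d_{j+1}(f_K)$ equal $h^{sc}_j-h^{sc}_{j-1}$. The formula follows by induction on $j$.
\end{proof}

\begin{lm}\label{thick}
Let $Y$ be a cubical $s$-manifold, possibly with boundary. Let $s<j\le r$ and $d=r+s$. Then
$$
g^c_j\big(\partial(Y\times I^r)\big)=(-1)^{j-1}\,2^d\,(\chi(Y)-1).
$$
\end{lm}

\begin{proof}
The polynomial $f$ of the boundary is $f_Y\cdot(2+y)^r-(f_Y-f_{\partial Y})\,y^r$. The second term does not contribute to $\lambda^d_j$, by (\ref{high}).

The first term contributes the coefficient of $t^{j-1}$ in $A(t)/(1+t)$, where
$$
A(t)=2^r(1-t)^sf_Y\Big(\frac{2t}{1-t}\Big).
$$
Since $A$ is a polynomial of degree at most $s\le j-1$, this coefficient is $(-1)^{j-1}A(-1)=(-1)^{j-1}2^d\chi(Y)$. Now apply (\ref{linear}).
\end{proof}

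\begin{rmk}\label{whyconstant}
If moreover $j\le d/2$, then $r\ge j+1$, and $\partial(Y\times I^r)$ has the homology of $Y$ in degrees less than $j$. Lemma \ref{thick} then says that (\ref{cubman}) is an equality.
\end{rmk}

\section{Preparatory results}

\subsection{Proof of the Separation Theorem \ref{sep}}\label{pfsep}

Let $\cB$ be the set of faces of $K$ of dimension greater than $d-j$. We work in the cubical complex $K\times I^{\cB}$ and write $z_F$, $F\in\cB$, for the new coordinates. A face of this complex is described by a triple $(G,S,T)$, where $G$ is a face of $K$ and $S,T$ are disjoint subsets of $\cB$. The face lies over $G$, and on it
$$
0\le z_F\le1\ \ (F\in S),\qquad z_F=1\ \ (F\in T),\qquad z_F=0\ \ (F\notin S\cup T).
$$
We extend $\iota$ to $K\times I^{\cB}$ by exchanging $z_F$ and $z_{\iota F}$.

Call a subset $\cU\subseteq\cB$ {\em up-closed} if every face containing a member of $\cU$ belongs to $\cU$.

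\begin{defi}\label{KU}
For an up-closed $\cU$, let $K_\cU$ consist of the faces $(G,S,T)$ such that

(i) $S\cup T$ is a chain, possibly empty, of members of $\cU$ that contain $G$;

(ii) $T\ne\emptyset$ if $G\in\cU$.
\end{defi}

Both conditions persist when $G$ is replaced by one of its faces, and when an element of $S$ is deleted or moved to $T$. Hence $K_\cU$ is a subcomplex of $K\times I^\cB$, and in particular a cubical complex. We have $K_\emptyset=K$, and we set
$$
K':=K_\cB .
$$
This complex is stable under $\iota$.

\begin{lm}\label{issep}
The involution $\iota$ of $K'$ is separated.
\end{lm}

\begin{proof}
Condition \ref{defsep}.a follows by projecting to $K$.

Suppose that $C=(G,S,T)$ contains a vertex $x$, that $D=(G',S',T')$ contains $\iota x$, and that $v$ is a vertex of $C\cap D$. Since the involution of $K$ is $(d-j)$-separated, one of $G$, $G'$ lies in $\cB$. Exchanging $(C,x)$ and $(D,\iota x)$ if necessary, we may assume that $G\in\cB$.

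By \ref{KU}.ii there is some $F\in T$. Then $z_F(v)=z_F(x)=1$, and so $z_{\iota F}(\iota x)=1$. As $D$ contains both $v$ and $\iota x$, both $F$ and $\iota F$ belong to $S'\cup T'$. By \ref{KU}.i we get $G'\subseteq F\cap\iota F=\emptyset$, which is impossible.
\end{proof}

We next describe the effect of adding one face to $\cU$. Let $F\in\cB\setminus\cU$, and assume that $\cU$ and $\cU\cup\{F\}$ are both up-closed. Then every face strictly containing $F$ is in $\cU$, and no face contained in $F$ is in $\cU$. Let $\mathcal C_F$ be the set of chains of faces strictly containing $F$, the empty chain included.

We regard $F$ as the face $(F,\emptyset,\emptyset)$ of $K_\cU$. By \ref{KU}.ii, the faces of $K_\cU$ containing it are the $(F,S,\emptyset)$ with $S\in\mathcal C_F$. Its closed star is therefore
$$
R=\{(G,S,T)\ :\ G\subseteq F,\ \ S\cup T\in\mathcal C_F\}.
$$
Let $\dot R\subseteq R$ be the subcomplex of faces not containing $F$, i.e.\ those with $G\ne F$ or $T\ne\emptyset$.

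\begin{lm}\label{onestep}
(a) The complex $K_{\cU\cup\{F\}}$ is obtained from $K_\cU$ by replacing $R$ with
$$
R^+:=(\dot R\times I)\cup(R\times\{1\}),
$$
attached along $\dot R=\dot R\times\{0\}$, where $I$ is the interval with coordinate $z_F$.

(b) There is a PL homeomorphism $R^+\to R$ which is the identity on $\dot R$.

(c) $g^c_j(K_{\cU\cup\{F\}})=g^c_j(K_\cU)$.
\end{lm}

\begin{proof}
(a) The faces of $K_{\cU\cup\{F\}}$ with $F\notin S\cup T$ are the faces of $K_\cU$ other than the $(F,S,\emptyset)$.

Suppose that $F\in S\cup T$. Then \ref{KU}.i says that $G\subseteq F$ and that the other members of $S\cup T$ form a chain in $\mathcal C_F$. If $F\in T$, then \ref{KU}.ii is automatic, and we obtain the faces of $R\times\{1\}$. If $F\in S$, then \ref{KU}.ii says that $G\ne F$ or $T\neq\emptyset$, and we obtain the products of the faces of $\dot R$ with $I$.

(b) A cube containing $F$ is the cone, with apex the center of $F$, over the union of its faces that do not contain $F$. Hence $R$ is a cone over $\dot R$. The complex $R^+$ is the same cone with a collar attached to its base, and the assertion follows.

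(c) Let $a=\dim F$. By (a), the polynomial $f$ increases by
\begin{equation}\label{increment}
(1+y)f_{\dot R}(y)=(1+y)\sum_{S\in\mathcal C_F}\Big((2+y)^a(1+y)^{|S|}-y^{a+|S|}\Big).
\end{equation}
By (b) the dimension is unchanged, so it suffices to show that $\lambda^d_j$ vanishes on (\ref{increment}).

Since $a>d-j\ge j$, the multiples of $y^{a}$ do not contribute, by (\ref{high}). By (\ref{subst}), the remaining term for a chain $S$ contributes the coefficient of $t^{j-1}$ in
$$
2^a(1+t)^{|S|}(1-t)^{d-1-a-|S|}.
$$
A chain in $\mathcal C_F$ has at most $d-1-a$ members. This expression is therefore a polynomial of degree $d-1-a\le j-2$, and the coefficient is zero.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{sep}.}
List $\cB$ as $F_1,\iota F_1,F_2,\iota F_2,\dots$, with weakly decreasing dimensions. Every initial segment of the list is up-closed. Lemma \ref{onestep}.c gives $g^c_j(K')=g^c_j(K)$.

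Consider the two consecutive steps that add $F_i$ and $\iota F_i$ to an $\iota$-stable $\cU$. The stars $R$ and $\iota R$ lie over the disjoint faces $F_i$ and $\iota F_i$. The two steps thus replace $R$ and $\iota R$ independently by $R^+$ and $\iota R^+$. Choose $\varphi:R^+\to R$ as in \ref{onestep}.b. Use $\varphi$ on $R^+$, $\iota\varphi\iota$ on $\iota R^+$, and the identity elsewhere. This is an equivariant PL homeomorphism.

Composing these maps, we get an equivariant PL homeomorphism $K'\to K$. The involution of $K'$ is separated by Lemma \ref{issep}. \qed

\subsection{Proof of the Splicing Formula \ref{splice}}

The splice is obtained by gluing two PL manifolds along their common boundary $\Sigma\times\partial I^n$, so it is a closed PL manifold. Because of the collar, a face of $\Sigma\times Q^\circ$ meets $\Sigma\times\partial I^n$ in a single face or not at all. Its intersection with a remaining face of $X$ is therefore empty or the intersection of two faces of $X$. Hence the splice is a cubical complex.

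Counting the interior faces of $Q^\circ$ and of $I^n$, we find
$$
f_{X[\Sigma,Q]}=f_X+f_\Sigma\cdot p,\qquad p:=f_Q+y(2+y)^n-2y^n-y^{n+1}.
$$
By (\ref{subst}), $(1-t)^{n+1}\,y(2+y)^n=2^{n+1}t$. Together with (\ref{high}) and (\ref{linear}), this gives
$$
\lambda^{n+1}_l(p)=\lambda^{n+1}_l(f_Q)+(-1)^l2^{n+1}=g^c_l(Q),\qquad 2\le l\le n .
$$
The definitions of $\lambda$ and $h^{sc}$ give
$$
\lambda^{n+e+1}_j(f_\Sigma\cdot p)=\sum_{i=0}^e h^{sc}_i(\Sigma)\,\lambda^{n+1}_{j-i}(p).
$$
For $e+2\le j\le n$, every index $j-i$ lies between $2$ and $n$. The formula follows from (\ref{linear}).

Finally, take homology with coefficients in $\Zh$ and assume that $Q$ is a homology sphere. Then $Q^\circ$ is acyclic. Extend the identity of $\partial I^n$ to a continuous map $Q^\circ\to I^n$. By the K\"unneth formula, the induced map $\Sigma\times Q^\circ\to\Sigma\times I^n$ is a homology isomorphism. Its extension by the identity to a map $X[\Sigma,Q]\to X$ is one as well, by the Mayer--Vietoris sequence and the Five Lemma. \qed

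\subsection{Surfaces of large vertex degree in a ball}\label{surfaces}

For a simplicial complex $L$ on $\{1,\dots,q\}$, the {\em mirror complex} $\Mi(L)$ consists of the faces of $I^q$ whose set of nonconstant coordinates belongs to $L$ (cf.\ \cite{bbc}). It has $2^q$ vertices, and each has link $L$.

Let $C_q$ be the cycle on $1,\dots,q$, where $q\ge3$, and set $\Sigma_q:=\Mi(C_q)$. This is a closed surface with $f_0=2^q$, $f_1=qf_0/2$ and $f_2=qf_0/4$. Hence
\begin{equation}\label{hSigma}
h^{sc}(\Sigma_q)=2^q\,(1,\ q-2,\ 1).
\end{equation}

\begin{lm}\label{ball}
For every $q\ge3$ there is a cubical PL $3$-ball $B_q$ whose interior contains $\Sigma_q\times I$ as a subcomplex.
\end{lm}

\begin{proof}
Since $\Sigma_3=\partial I^3$, we may take for $B_3$ a cube with two successive collars attached.

Suppose that $B_q$ has been constructed. Let $P_q\subseteq C_q$ be the path $1,\dots,q$, and let $T$ be the cone over $P_q$ with apex $q+1$. Then $T$ is a disk with boundary $C_{q+1}$. It follows that
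$$
H:=\Mi(T)=\Mi(P_q)\times I\ \subseteq\ \Sigma_q\times I
$$
is a $3$-manifold with boundary $\Sigma_{q+1}$, lying in the interior of $B_q$. Define a subcomplex of $B_q\times I$ by
$$
B_{q+1}:=\big((B_q\setminus\operatorname{int}H)\times\{0\}\big)\cup(\partial H\times I)\cup(H\times\{1\}).
$$
It is obtained from $B_q$ by inserting a collar along $\partial H$, so it is a PL ball. Its interior contains $\partial H\times I=\Sigma_{q+1}\times I$.
\end{proof}

\section{Proof of the main theorems in \ref{mainres}}

\subsection{The Projective Space Theorem \ref{proj}}\label{pfproj}

Let $d=2m$. Let $Z$ be the subcomplex of $[-1,1]^{d+1}$ formed by the faces on which some coordinate is identically $1$ and some coordinate is identically $-1$. Let $\iota(x)=-x$.

\begin{lm}\label{zono}
(a) $Z$ is a PL sphere of dimension $d-1$, and its quotient by $\iota$ is $\RP^{d-1}$.

(b) The involution $\iota$ is $m$-separated.

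(c) $g^c_m(Z)=\binom{2m}{m}$.
\end{lm}

\begin{proof}
(a) The underlying space of $Z$ is $\{x:\max_ix_i=1,\ \min_ix_i=-1\}$. The linear projection to $\mathbb R^{d+1}/\mathbb R(1,\dots,1)$ maps it bijectively onto the unit sphere of the norm $\frac12(\max_ix_i-\min_ix_i)$. This sphere is the boundary of a centrally symmetric $d$-polytope, and $\iota$ becomes the antipodal map.

(b) Every face $C$ of $Z$ has a coordinate identically equal to $1$, so $C\cap\iota C=\emptyset$.

Let $x\in C$ and $-x\in D$, where $x$ is a vertex and $C$, $D$ have dimension at most $m$. A common vertex of $C$ and $D$ would differ from $x$ in at most $m$ coordinates, and from $-x$ in at most $m$ coordinates. This is impossible, since these two numbers add up to $2m+1$.

(c) Inclusion and exclusion give
\begin{equation}\label{fZ}
f_Z(y)=(2+y)^{d+1}-2(1+y)^{d+1}+y^{d+1}.
\end{equation}
By (\ref{subst}) and (\ref{high}), $\lambda^d_m(f_Z)$ is the coefficient of $t^{m-1}$ in
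$$
\frac{2^{d+1}}{1-t^2}-\frac{2(1+t)^d}{1-t}.
$$
The first fraction contributes $2^d-(-1)^m2^d$. The second contributes
$$
2\sum_{i<m}\binom di=2^d-\binom dm .
$$
Thus $\lambda^d_m(f_Z)=\binom dm-(-1)^m2^d$, and (\ref{linear}) gives the assertion.
\end{proof}

Apply the Separation Theorem \ref{sep} to $Z$ with $j=m$, which is possible by \ref{zono}.b. We obtain a sphere $Z'$ with a separated involution and with
$$
\lambda^d_m(f_{Z'})=\lambda^d_m(f_{Z})=\binom{2m}{m}-(-1)^m2^{2m}.
$$
By Lemmas \ref{quot} and \ref{zono}.a, $Q_m:=Z'/\iota$ is a cubical complex PL homeomorphic to $\RP^{2m-1}$, and
$$
g^c_m(Q_m)=\tfrac12\,\lambda^d_m(f_{Z'})+(-1)^m2^{2m}=\frac12\binom{2m}{m}+(-1)^m2^{2m-1}.
$$
Since $\binom{2m}{m}<2^{2m}$, this is negative for odd $m$. \qed

\begin{rmk}
The graph of $Q_m$ is not bipartite. Indeed, color a vertex of $Z'$ by the parity of the number of its coordinates equal to $1$. Every edge changes the color, and so does $\iota$. A path from $x$ to $\iota x$ therefore projects to a closed walk of odd length.

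For $m=1$ the construction gives the triangle, as the quotient of a hexagon, with $g^c_1=-1$. The complexes $Q_m$ are higher-dimensional relatives of this degenerate example. We do not know whether (\ref{cub}) can fail for a rational homology sphere with a bipartite graph.
\end{rmk}

\subsection{The Non-unimodality Theorem \ref{nonuni}}\label{pfnonuni}

We argue by induction on $m$. Homology is taken with coefficients in $\Zh$.

Let $m=3$. The manifold $Q_3$ is a homology sphere with $g^c_3=-22$. By the Splicing Formula with $\Sigma$ a point, the connected sum of $r$ copies of $Q_3$ is a homology sphere with $g^c_3=-22r$.

Let $m\ge3$, let $n=2m-1$, and let $Q$ be a closed cubical $n$-manifold which is a homology sphere and has $g^c_m(Q)<0$. With $B_q$ as in Lemma \ref{ball}, put
$$
X_q:=\partial(B_q\times I^n).
$$
This is a cubical PL sphere of dimension $2m+1$. Since $3<m+1\le n$ and $\chi(B_q)=1$, Lemma \ref{thick} gives $g^c_{m+1}(X_q)=0$.

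The product of $\Sigma_q\times I\subseteq B_q$ with a facet of $I^n$ is a subcomplex $\Sigma_q\times I^n$ of $X_q$. Let $K_q:=X_q[\Sigma_q,Q]$. By Theorem \ref{splice}, $K_q$ is a closed cubical manifold of dimension $2m+1$ and a homology sphere. The Splicing Formula applies with $e=2$ and $j=m+1$. In view of (\ref{hSigma}), it reads
$$
g^c_{m+1}(K_q)=2^q\Big(g^c_{m+1}(Q)+(q-2)\,g^c_m(Q)+g^c_{m-1}(Q)\Big).
$$
Since $Q$ is fixed and $g^c_m(Q)<0$, the right-hand side tends to $-\infty$ as $q\to\infty$. This proves the theorem for $m+1$. \qed

\end{document}
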